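\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[The elliptic log log theorem]{Levinson's log log theorem for elliptic equations: arbitrary majorants and the sharp regularity of the coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Levinson's log log theorem, with an arbitrary measurable majorant, for elliptic equations that obey the three balls inequality. For $\dv(A\nabla u)=0$ in dimension at least three we find the exact modulus of continuity of $A$ that guarantees the theorem. It is $t\log(1/t)$, although the three balls inequality may fail for such coefficients.
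\end{abstract}

\maketitle

\section{Introduction.}

Suppose that $u$ solves an elliptic equation in the unit ball of $\R^3$ and that $|u(x)|\le M(x_3)$. The majorant may be huge. For example, $\log\log M(y)$ may be $|y|^{-1/2}$, or $\sum_j2^{-j}|y-y_j|^{-1/2}$ with a dense sequence $y_j$. What do we need to know about the equation in order to bound $u$ near the origin by a constant independent of $u$?

For holomorphic functions such a bound exists whenever
\begin{equation}\label{eq:loglog}
\int_{-1}^1\log^+\log^+M(y)\,dy<\infty .
\end{equation}
This is Levinson's theorem \cite{Le}, which was preceded by a Liouville type theorem of Carleman \cite{C}. Domar \cite{D1,D2} proved it for all measurable $M$, and Beurling \cite{Be} showed that for monotone $M$ the condition \eqref{eq:loglog} is necessary. Recent quantitative versions of Domar's results can be found in \cite{BY,R}. Harmonic functions in $\R^n$ were treated by Logunov \cite{L}. For general equations the strongest result known to us is due to Logunov and Papazov.

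\begin{theorem}[\cite{LP}]\label{th:LP}
Let $M$ satisfy \eqref{eq:loglog}. The solutions of $Pu=0$ in $\Omega\subset B_1(0)\subset\R^{n-1}\times\R$ with $|u(x,y)|\le M(y)$ are locally uniformly bounded in each of the following cases.
\begin{enumerate}
\item[A)] The solutions obey the three balls inequality for wild sets \eqref{eq:wild}.
\item[B)] They obey the three balls inequality \eqref{eq:3b}, and $M$ is even and decreasing on $(0,1)$.
\end{enumerate}
\end{theorem}

We show that for elliptic equations the restriction on $M$ in B) can be dropped, so that wild sets are not needed. Moreover, only a part of the three balls inequality is used: on a ball of radius $r$ it is enough to have it for solutions with doubling index at most $e^{\kappa/r}$. This part survives when Lipschitz coefficients are replaced by log-Lipschitz ones. Finally, we construct examples showing that the log log theorem fails for every worse modulus of continuity.

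\section{Three balls inequality and the doubling index.}

Throughout, $n\ge2$, the set $\Omega\subset B_1(0)\subset\R^n$ is open, and $\F$ is a family of continuous functions on $\Omega$. The functions may be complex or vector valued. For a ball or an interval $B$, we write $kB$ for its concentric dilate by the factor $k$. The three balls inequality for $\F$ is the estimate
\begin{equation}\label{eq:3b}
\sup_B|u|\le C\big(\sup_{\frac12B}|u|\big)^{\alpha}\big(\sup_{2B}|u|\big)^{1-\alpha},\qquad u\in\F,\quad 2B\subset\Omega,
\end{equation}
with fixed $C>0$ and $\alpha\in(0,1)$. In terms of the doubling index
$$N(u,B)=\log\frac{\sup_{2B}|u|}{\sup_B|u|}$$
it says that $\alpha N(u,\frac12B)\le(1-\alpha)N(u,B)+\log C$.

We say that $\F$ obeys the \emph{restricted three balls inequality} if there are $K\ge1$ and $\kappa,r_0>0$ such that
\begin{equation}\label{eq:r3b}
N(u,B)\le e^{\kappa/r}\quad\Longrightarrow\quad N(u,\tfrac12B)\le K\big(N(u,B)+1\big)
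\end{equation}
whenever $B$ has radius $r\le r_0$, $\overline{2B}\subset\Omega$, and $u\in\F$ is not identically zero in $B$. Thus \eqref{eq:3b} implies \eqref{eq:r3b}.

For $\dv(A\nabla u)=0$ the inequality \eqref{eq:3b} holds if $A$ is Lipschitz, and in the plane it holds for bounded measurable $A$, see \cite{GL,ARRV}. If $n\ge3$ and $A$ is only H\"older continuous, unique continuation may fail \cite{P2,Mi}. The borderline for unique continuation is essentially the Osgood condition $\int_0dt/\omega(t)=\infty$ on the modulus of continuity $\omega$ of $A$. See Tarama \cite{T} and Jeznach \cite{J} for positive results and Mandache \cite{Ma} for counterexamples.

For operators of higher order, \eqref{eq:3b} is obtained from Carleman estimates under assumptions on the characteristics \cite[Chapter VIII]{H}. It is a real restriction even for smooth coefficients, in view of the fourth order example of Pli\'s \cite{P1}.

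\section{Wild sets and the mean value inequality.}

The inequality for wild sets says that, for some $c,\alpha\in(0,1)$ and $C>0$,
\begin{equation}\label{eq:wild}
\sup_B|u|\le C\big(\sup_S|u|\big)^{\alpha}\big(\sup_{2B}|u|\big)^{1-\alpha}
\end{equation}
for all $u\in\F$, all balls with $2B\subset\Omega$, and all measurable $S\subset B$ with $|S|>c|B|$. It is known for elliptic operators with analytic coefficients (see \cite{LP}). Logunov and Malinnikova \cite{LM} proved it for $\dv(A\nabla u)=0$ with Lipschitz $A$. As far as we know, it is not available for non-analytic operators of higher order.

We replace \eqref{eq:wild} by the \emph{mean value inequality}
\begin{equation}\label{eq:mv}
|u(z)|^2\le\frac{C_1}{|B_r|}\int_{B_r(z)}|u|^2,\qquad u\in\F,\quad r\le r_0,\quad \overline{B_r(z)}\subset\Omega .
\end{equation}
For elliptic equations this is just interior regularity. It holds for weak solutions of uniformly elliptic second order equations in divergence form with bounded measurable real coefficients \cite[Theorem 8.17]{GT}. By the interior $L^p$ estimates \cite{ADN}, it also holds for strong solutions of uniformly elliptic equations of any order with bounded coefficients, if the leading ones are uniformly continuous.

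\begin{remark}\label{rem:mv}
The inequality \eqref{eq:wild} implies both \eqref{eq:3b} and \eqref{eq:mv}. On the other hand, \eqref{eq:3b} alone does not imply the log log theorem for general families of functions and measurable majorants. Both facts are checked in Appendix \ref{a2}.
\end{remark}

\section*{Main results.}

We write $z=(x,y)\in\R^{n-1}\times\R$. A \emph{majorant} is a measurable function $M:(-1,1)\to(0,+\infty]$ that satisfies \eqref{eq:loglog}.

\begin{theorem}\label{th:1}
Let $\F$ obey the restricted three balls inequality \eqref{eq:r3b} and the mean value inequality \eqref{eq:mv}, and let $M$ be any majorant. Then the functions $u\in\F$ with $|u(x,y)|\le M(y)$ in $\Omega$ are uniformly bounded on $\{z\in\Omega:\dist(z,\partial\Omega)\ge d\}$ for every $d>0$. The bound depends only on $n$, $d$, $M$ and the constants in \eqref{eq:r3b} and \eqref{eq:mv}.
\end{theorem}

This contains part A) of Theorem \ref{th:LP}, and for elliptic operators it gives part B) with no symmetry or monotonicity of $M$. It also applies to operators that are covered by neither part.

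\begin{theorem}\label{th:2}
Let $Pu=\dv(A\nabla u)+b\cdot\nabla u+cu$ have real coefficients in $\Omega$. Assume that $A$ is symmetric, $\Lambda^{-1}\Id\le A\le\Lambda\Id$, $|b|,|c|\le\Lambda$, and
$$|A(z)-A(z')|\le\Lambda|z-z'|\log\frac e{|z-z'|}\qquad\text{for }|z-z'|\le1 .$$
Then for every majorant $M$ the weak solutions of $Pu=0$ with $|u(x,y)|\le M(y)$ are uniformly bounded on each compact subset of $\Omega$.
\end{theorem}

By Beurling's theorem, \eqref{eq:loglog} cannot be weakened here. Neither can the assumption on $A$. Let $\omega\not\equiv0$ be a concave non-decreasing function on $[0,\infty)$ with $\omega(0)=0$. Denote by $\mathcal A_\omega$ the set of real symmetric matrix functions on $B_1(0)$ with $\frac12\Id\le A\le2\Id$ and $|A(z)-A(z')|\le C\omega(|z-z'|)$ for some $C$.

\begin{theorem}\label{th:3}
Let $n\ge3$.
\begin{enumerate}
\item[A)] Suppose that $\limsup_{t\to0}\omega(t)/(t\log\frac1t)=\infty$. Then there are $A\in\mathcal A_\omega$, an even finite majorant $M$ that is non-increasing on $(0,1)$, and solutions $u_j$ of $\dv(A\nabla u_j)=0$ in $B_1(0)$ such that
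$$|u_j(x,y)|\le M(y)\qquad\text{and}\qquad\sup_{B_{1/2}(0)}|u_j|\to\infty .$$
\item[B)] Suppose that $\omega(t)/t\to\infty$ as $t\to0$. Then there is $A\in\mathcal A_\omega$ for which the three balls inequality \eqref{eq:3b} fails.
\end{enumerate}
\end{theorem}

Thus, for $n\ge3$, \emph{the log log theorem holds for all $A\in\mathcal A_\omega$ if and only if $\omega(t)=O(t\log\frac1t)$ as $t\to0$}, while the three balls inequality requires $\omega(t)=O(t)$. In particular, the log log theorem fails for the modulus $t\log\frac1t\log\log\frac1t$, which satisfies the Osgood condition. We do not determine the corresponding threshold for operators of higher order.

\section{The proof of the main result.}

As in \cite{LP}, we use Domar's scheme and produce a convergent sequence of points along which $|u|$ blows up. The new point is that the set where $|u|$ is large has a large projection on the $y$-axis. We reduce this to a statement about functions of one variable. Its proof counts subintervals with a large doubling index, in the spirit of \cite{LM}. The almost monotonicity of the index, which is used there, is not available to us, and the order of the real line takes its place.

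For a function $\psi$ and a set $J$ we write $\psi(J)=\sup_J\psi$. All intervals are closed.

\begin{lemma}\label{l:1d}
For every $K\ge1$ there is $C_0$ with the following property. Let $I$ be an interval, let $S\ge1$, and let $\psi$ be continuous on $3I$. Assume that $\psi(3I)-\psi(I)\le S$ and
\begin{equation}\label{eq:3int}
\psi(J)-\psi(\tfrac12J)\le K\Big(\psi(2J)-\psi(J)+S\frac{|J|}{|I|}+1\Big)\quad\text{whenever }2J\subset3I .
\end{equation}
Then there are non-overlapping intervals $J\subset I$ of equal length $|J|\le|I|/S$, with total length at least $|I|/2$, such that each of them satisfies
$$\psi(J)\ge\psi(I)-C_0S,\qquad\psi(3J)\le\psi(J)+C_0 .$$
\end{lemma}

\begin{proof}
Assume that $|I|=1$. Constants in this proof depend only on $K$. Put $\Gamma=K+1$ and $\beta=\log_2\Gamma$, and for $J\subset I$ put
$$R(J)=\psi(3J)-\psi(J),\qquad N(J)=R(J)+S|J|+1 .$$

\textbf{\textit{Step 1.}} We claim that for $J'\subset J\subset I$
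\begin{equation}\label{eq:drop}
\psi(3J)-\psi(J')\le\Gamma^7\big(|J|/|J'|\big)^\beta N(J).
\end{equation}
Let $D(L)=\psi(3J)-\psi(L)+S|J|+1$. If an interval $L$ has center in $J$ and $|L|\le|J|$, then $2L\subset3J$, and \eqref{eq:3int} gives $D(\frac12L)\le\Gamma D(L)$. Take equally spaced points $y_0,\dots,y_3$, where $\psi(y_0)=\psi(J)$ and $y_3$ is the center of $J'$. Let $L_i$ have center $y_i$ and length $|J|$. Then $D(L_0)\le N(J)$ and $\frac14L_i\subset L_{i+1}$, so $D(L_3)\le\Gamma^6N(J)$. After halving $L_3$ another $\lceil\log_2(|J|/|J'|)\rceil$ times we obtain a subinterval of $J'$, and \eqref{eq:drop} follows.

\textbf{\textit{Step 2.}} Fix an integer $k>6\beta+9$. Then fix a multiple $m=kl$ of $k$ so large that $m\ge\Gamma^7$ and $2\Gamma^7k^\beta\sqrt m\le l$. Split $J\subset I$ into $m$ equal consecutive intervals $J_1,\dots,J_m$. We claim that there are $\eps,q\in(0,1)$ such that
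\begin{equation}\label{eq:moment}
\frac1m\sum_{i=1}^mR(J_i)^\eps\le qN(J)^\eps .
\end{equation}
By \eqref{eq:drop} we always have $R(J_i)\le m^{\beta+1}N(J)$. If $R(J_i)=0$ for some $i$, then the left-hand side of \eqref{eq:moment} is at most
$$(1-1/m)\,m^{(\beta+1)\eps}N(J)^\eps,$$
which suffices for small $\eps$.

Suppose now that all $R(J_i)$ are positive. Add the adjacent intervals $J_0$ and $J_{m+1}$ of the same length, and write $\psi_i=\psi(J_i)$. For $1\le i\le m$ the inequality $\psi_{i-1}\le\psi_i$ forces $\psi_i<\psi_{i+1}$. Hence there is $i_0\in\{0,\dots,m+1\}$ with
$$\psi_0>\dots>\psi_{i_0}\le\psi_{i_0+1}<\dots<\psi_{m+1}.$$
If $i_0+l\le m$, apply \eqref{eq:drop} to $J'=J_{i_0+1}\cup\dots\cup J_{i_0+l}$. Since $\psi(J')=\psi_{i_0+l}$, we get
$$\sum_{i=i_0+l}^mR(J_i)=\psi_{m+1}-\psi_{i_0+l}\le\Gamma^7k^\beta N(J).$$
The sum over $1\le i\le i_0-l$ has the same bound. So at most $2\Gamma^7k^\beta\sqrt m\le l$ indices with $|i-i_0|\ge l$ satisfy $R(J_i)>N(J)/\sqrt m$, and there are at most $3l$ such indices altogether. The left-hand side of \eqref{eq:moment} is therefore at most
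$$\Big(\frac3k\,m^{(\beta+1)\eps}+\Big(1-\frac3k\Big)m^{-\eps/2}\Big)N(J)^\eps .$$
The factor in brackets equals $1$ at $\eps=0$, and its derivative there is negative because $k>6\beta+9$. This proves \eqref{eq:moment}.

\textbf{\textit{Step 3.}} Let $I_0=I$, and let $I_{j+1}$ be one of the $m$ parts of $I_j$, chosen uniformly at random. By \eqref{eq:moment} and the subadditivity of $t\mapsto t^\eps$,
$$\mathbb E\,N(I_{j+1})^\eps\le q\,\mathbb E\,N(I_j)^\eps+S^\eps m^{-j\eps}+1 .$$
Fix $q_1$ with $\max(q,m^{-\eps})<q_1<1$. Since $N(I)\le3S$, we obtain
$$\mathbb E\,N(I_j)^\eps\le C(S^\eps q_1^j+1).$$
Let $j_*\ge0$ be the least integer with $S^\eps q_1^{j_*}\le1$. Then $m^{-j_*}\le1/S$, $j_*\le CS^\eps$, and $\mathbb E\,R(I_{j_*})^\eps\le C$. By \eqref{eq:drop},
$$\mathbb E\big(\psi(I)-\psi(I_{j_*})\big)^\eps\le C\sum_{j<j_*}\mathbb E\,N(I_j)^\eps\le CS^\eps .$$
Markov's inequality shows that, for large $C_0$, the interval $I_{j_*}$ has the required properties with probability at least $1/2$.
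\end{proof}

\begin{lemma}\label{l:proj}
Under the assumptions of Theorem \ref{th:1} there are $\gamma,c_0,H_0>0$, depending only on $n,K,C_1$, with the following property. Let $u\in\F$, $\overline{B_\rho(p)}\subset\Omega$, $\rho\le r_0$ and $H_0\le H\le\frac12e^{\kappa/\rho}$. Assume that
$$\log|u(p)|\ge H\qquad\text{and}\qquad\log|u|\le(1+\gamma)H\ \text{ in }B_\rho(p).$$
Then the projection of $\{z\in B_\rho(p):\log|u(z)|>H/2\}$ on the $y$-axis has measure at least $c_0\rho$.
\end{lemma}

\begin{proof}
Let $C_0$ be the constant of Lemma \ref{l:1d} for $2K$, and let $\gamma=\min(\frac16,\frac1{32C_0})$. Put $v=\log^+|u|$, so that $0\le v\le2H$ in $B_\rho(p)$. For every ball with $2B\subset B_\rho(p)$,
\begin{equation}\label{eq:v}
v(B)-v(\tfrac12B)\le K\big(v(2B)-v(B)+1\big).
\end{equation}
This is trivial if $v(B)=0$. Otherwise $N(u,B)=v(2B)-v(B)\le e^{\kappa/\rho}$, and \eqref{eq:r3b} applies. From now on we use only \eqref{eq:v} and \eqref{eq:mv}, so we may rescale and assume that $p=0$ and $\rho=1$.

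Put $s=8H$ and define
$$\psi(y)=\max_{|x|\le1/2}\big(v(x,y)-s|x|\big),\qquad|y|\le1/4 .$$
This function is continuous. Since $0\le v\le2H$, the maximum is attained at a point with $|x|\le1/4$.

Let $J$ have center $y_0$ and length $2r$, with $2J\subset[-\frac14,\frac14]$. Write $\psi(J)=v(x_1,y_1)-s|x_1|$, where $y_1\in J$ and $|x_1|\le1/4$. For $B=B_r((x_1,y_0))$ we have
$$v(B)\ge\psi(J)+s|x_1|,\qquad v(tB)\le\psi(tJ)+s|x_1|+str\quad(t=\tfrac12,\,2).$$
Together with \eqref{eq:v} this gives
$$\psi(J)-\psi(\tfrac12J)\le2K\big(\psi(2J)-\psi(J)+s|J|+1\big).$$
Also $H\le\psi(0)$ and $\psi\le(1+\gamma)H$. So for large $H_0$, Lemma \ref{l:1d} applies with $I=[-\gamma/2,\gamma/2]$ and $S=\gamma s$. It gives equal non-overlapping intervals $J$, of total length at least $\gamma/2$, with
$$s|J|\le1,\qquad\psi(J)\ge3H/4,\qquad\psi(3J)\le\psi(J)+C_0 .$$

For such an interval choose $z_1=(x_1,y_1)$ as above, and let $B'=B_{|J|}(z_1)$. Then $\log|u(z_1)|=v(z_1)\ge3H/4$, and on $B'$
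$$v\le\psi(3J)+s|x_1|+s|J|\le v(z_1)+C_0+1 .$$
Let $E=\{z\in B':2C_1|u(z)|^2>|u(z_1)|^2\}$. By \eqref{eq:mv},
$$1\le\tfrac12+C_1e^{2C_0+2}|E|/|B'| .$$
Hence the projection of $E$ is a subset of $3J$ of measure at least $c|J|$. If $H_0$ is large, then $\log|u|>H/2$ on $E$. Almost every point lies in at most three of the intervals $3J$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:1}]
Put $H_k=(1+\gamma)^k$ and
$$\rho_k=2^{-k}+c_0^{-1}\,\big|\{y:\log^+M(y)>H_k/2\}\big| .$$
The number of $k\ge0$ with $H_k/2<\log^+M(y)$ is at most $C(1+\log^+\log^+M(y))$, so $\sum\rho_k<\infty$. The sequence $\rho_k$ decreases, and therefore $k\rho_k\to0$. Thus we can choose $k_0$ such that $\sum_{k\ge k_0}\rho_k<d$ and
$$\rho_k\le r_0,\qquad H_0'\le H_k\le\tfrac12e^{\kappa/\rho_k}\qquad(k\ge k_0),$$
where $H_0'$ is the lower bound for $H$ required in Lemma \ref{l:proj}.

Suppose that $\log|u(p_{k_0})|\ge H_{k_0}$ at a point with $\dist(p_{k_0},\partial\Omega)\ge d$. Assume that $p_k$ has been found and $\log|u(p_k)|\ge H_k$. The projection of $\{\log|u|>H_k/2\}$ has measure less than $c_0\rho_k$. By Lemma \ref{l:proj} there is a point $p_{k+1}\in B_{\rho_k}(p_k)$ with $\log|u(p_{k+1})|>H_{k+1}$. All these balls lie in one compact subset of $\Omega$, on which $u$ is bounded. This is a contradiction, so $|u|<\exp H_{k_0}$ at all points at distance at least $d$ from $\partial\Omega$.
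\end{proof}

\section{Log-Lipschitz coefficients.}

We now prove Theorem \ref{th:2}. The solutions are continuous and satisfy \eqref{eq:mv}, see \cite[Theorems 8.17 and 8.22]{GT}, so it remains to verify \eqref{eq:r3b}. We use H\"ormander's method of freezing the coefficients in a Carleman estimate at the scale $\tau^{-1/2}$ \cite[Chapter VIII]{H}. Related estimates below the Lipschitz class appear in \cite{T,J}. What matters here is the range of admissible $\tau$ on a small ball.

Constants in this section depend only on $n$ and $\Lambda$. Let $D=\{\frac18<|z|<2\}$, $D'=\{\frac15\le|z|\le\frac74\}$, $\phi(z)=e^{-\nu|z|^2}$, and
$$\|f\|=\|e^{\tau\phi}f\|_{L^2(D)},\qquad[w]^2=\tau^3\|w\|^2+\tau\|\nabla w\|^2 .$$
The following estimate is classical. A proof that gives uniform constants is recalled in Appendix \ref{a1}.

\begin{lemma}\label{l:const}
There are $\nu,\tau_0,C$ with the following property. Let $L_0=\dv(A_0\nabla\,\cdot)$, where $A_0$ is a constant symmetric matrix and $\Lambda^{-1}\Id\le A_0\le\Lambda\Id$. Then $[w]\le C\|L_0w\|$ for all $\tau\ge\tau_0$ and all $w\in H^2$ with compact support in $D$.
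\end{lemma}

\begin{lemma}\label{l:carl}
There are $\tau_1,\kappa,r_0,C>0$ with the following property. Let $r\le r_0$, and let $A$ be a symmetric matrix function on $D$ with $\Lambda^{-1}\Id\le A\le\Lambda\Id$ and
$$|A(z)-A(z')|\le\Lambda r|z-z'|\log\frac e{r|z-z'|}.$$
Let $w\in H^1$ and $f,X\in L^2$ be supported in $D'$, and let $\dv(A\nabla w)=f+\dv X$. Then
\begin{equation}\label{eq:carl}
[w]^2\le C\big(\|f\|^2+\tau^2\|X\|^2\big)\qquad\text{for }\tau_1\le\tau\le e^{2\kappa/r}.
\end{equation}
\end{lemma}

\begin{proof}
First let $A=A_0$ be constant. In this case we prove \eqref{eq:carl} for all large $\tau$. Solve $L_0g-\lambda^2\tau^2g=\dv X$ with $g\in H^1_0(D)$, where $\lambda$ is a large constant. Testing with $e^{2\tau\phi}g$ gives
$$\|\nabla g\|^2+\tau^2\|g\|^2\le C\|X\|^2 .$$
Take $\chi\in C_c^\infty(D)$ equal to $1$ near $D'$. Then
$$L_0(w-\chi g)=f-\lambda^2\tau^2\chi g-2A_0\nabla\chi\cdot\nabla g-gL_0\chi\in L^2 .$$
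So $w-\chi g\in H^2$, and Lemma \ref{l:const} gives $[w-\chi g]^2\le C(\|f\|^2+\tau^2\|X\|^2)$. Since $[\chi g]^2\le C\tau\|X\|^2$, we obtain \eqref{eq:carl}.

In the general case let $Q\ge1$ be a large constant, $\tau\ge Q^2$ and $\ell=Q\tau^{-1/2}$. Take smooth functions $\chi_j$ with $\sum\chi_j^2=1$, whose supports have diameter at most $\ell$ and bounded overlap, and such that $|\nabla\chi_j|^2+|D^2\chi_j|\le C\ell^{-2}$. Let $A_j$ be a value of $A$ on $D'\cap\supp\chi_j$. On this set
$$|A-A_j|\le\eta:=\Lambda r\ell\log\frac e{r\ell}.$$
With $L_j=\dv(A_j\nabla\,\cdot)$ and $X_j=X+(A_j-A)\nabla w$ we have
$$L_j(\chi_jw)=\dv(\chi_jX_j)+\chi_jf-\nabla\chi_j\cdot X_j+2A_j\nabla\chi_j\cdot\nabla w+wL_j\chi_j .$$
Apply the constant coefficient case to each $\chi_jw$ and sum over $j$. Since $\sum|\nabla(\chi_jw)|^2\ge|\nabla w|^2$ and $\ell^{-1}\le\tau$, we get
\begin{align*}
[w]^2&\le C\big(\|f\|^2+\tau^2\|X\|^2\big)+C(\tau^2\eta^2+\ell^{-2})\|\nabla w\|^2+C\ell^{-4}\|w\|^2\\
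&\le C\big(\|f\|^2+\tau^2\|X\|^2\big)+C(\tau\eta^2+Q^{-2})[w]^2 .
\end{align*}
Fix $Q$ so that $CQ^{-2}\le1/4$. For $\tau\le e^{2\kappa/r}$,
$$\tau^{1/2}\eta\le\Lambda Q\,r\log(e\tau^{1/2}/r)\le\Lambda Q\big(\kappa+r\log(e/r)\big).$$
So $C\tau\eta^2\le1/4$ if $\kappa$ and $r_0$ are small, and the last term can be absorbed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:2}]
Let $B$ have radius $r\le r_0$, with $\overline{2B}\subset\Omega$, and let $N=N(u,B)\le e^{\kappa/r}$. Rescale $B$ to $B_1=B_1(0)$. The new matrix satisfies the assumptions of Lemma \ref{l:carl}, and the lower order coefficients remain bounded by $\Lambda$.

Take a smooth $\chi$ supported in $D'$ and equal to $1$ for $\frac14\le|z|\le\frac32$. Apply \eqref{eq:carl} with
$$w=\chi u,\qquad X=uA\nabla\chi,\qquad f=A\nabla u\cdot\nabla\chi-\chi(b\cdot\nabla u+cu).$$
We have $|f|\le C(|w|+|\nabla w|)+C(|u|+|\nabla u|)\mathbf 1_{\supp\nabla\chi}$, and for large $\tau$ the first term is absorbed. Therefore
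$$\|w\|^2\le C\int_{\supp\nabla\chi}e^{2\tau\phi}\big(u^2+|\nabla u|^2\big).$$
The weight $\phi$ is radially decreasing and at most $1$. Caccioppoli's inequality and \eqref{eq:mv} now give
$$\sup_{B_1}|u|\le C\|u\|_{L^2(B_{5/4})}\le Ce^{\tau}\sup_{B_{1/2}}|u|+Ce^{-a\tau}\sup_{B_2}|u|,$$
where $a=e^{-25\nu/16}-e^{-9\nu/4}>0$. Choose $\tau=C_2(N+1)$ with $C_2$ so large that the last term is at most $\frac12\sup_{B_1}|u|$. After decreasing $r_0$ we have $\tau\le C_2(e^{\kappa/r}+1)\le e^{2\kappa/r}$, so this choice is admissible. Hence $N(u,\frac12B)\le\tau+\log(2C)$. This is \eqref{eq:r3b}, and Theorem \ref{th:1} applies.
\end{proof}

\section{Counterexamples.}

It is enough to prove Theorem \ref{th:3} for $n=3$, since extra variables can be added with the identity matrix. We denote the coordinates by $(x,y,t)$, where $y$ is still the variable of the majorant, and write $\zeta=x+iy$.

We want a solution that is huge in a thin slab and bounded outside it. We start from the real part of a meromorphic function of $\zeta$, and near each zero or pole we let a wave oscillating in $t$ take over. The meromorphic function is obtained by atomizing a Riesz measure, as in \cite{Y}. Switching between two waves and hiding the cut-off errors in the coefficients is an idea of Pli\'s \cite{P2} and Miller \cite{Mi}; see also \cite{Me,KLP}.

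\begin{lemma}\label{l:block}
There is an absolute constant $C$ such that for every $T\ge4$ and all sufficiently small $h$, say $h<h(T)$, the following holds. Let $T\le L\le T\log\frac1h$, and put
$$\lambda=\frac L{25T},\qquad\delta=\frac{\log4T}L,\qquad v(x,y)=h^{-6}e^{\lambda x}\Big(1-\frac{\cosh Ly}T\Big).$$
Then there are a smooth symmetric matrix function $A$ on $\R^3$ and a smooth function $U$ on $\{|x|<2\}$ such that
\begin{enumerate}
\item[(i)] $A=\Id$ for $|y|\ge4\delta$, $|A-\Id|\le CLh$ and $|\nabla A|\le CL$;
\item[(ii)] $U=0$ for $|y|\ge2\delta$, and $|\dv(A\nabla U)|\le1$;
\item[(iii)] $|U|\le\exp(v+h^{-11/2})$ and $U(0)\ge\exp(v(0)-h^{-11/2})$.
\end{enumerate}
\end{lemma}

\begin{proof}
All constants below are absolute, and the estimates hold for $h<h(T)$. Note that $1/L\le\delta\le1$, and that $L$ grows at most logarithmically in $1/h$. Let $\cR_j=\{|x|<j,\ |y|<j\delta\}\subset\mathbb C$ and
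$$G(\zeta)=h^{-6}e^{\lambda x}\,\frac LT\cosh Ly .$$
In $\cR_5$ we have $h^{1/5}\le e^{\lambda x}\le h^{-1/5}$, and
\begin{equation}\label{eq:G}
\begin{gathered}
h^{-29/5}\le G\le h^{-25/4},\qquad|\nabla\log G|\le2L,\\
|\nabla v|\asymp G,\qquad|D^jv|\le C_jL^{j-1}G\quad(j\ge1).
\end{gathered}
\end{equation}
For the lower bound on $|\nabla v|$, observe that $|v_y|\ge G/2$ if $\cosh Ly\ge2$, and $|v_x|\ge G/100$ otherwise.

\textbf{\textit{Step 1. The meromorphic function.}} Fix a smooth function $\theta$ supported in the unit disc, whose translates by $\mathbb Z^2$ sum to $1$. Fix also a smooth radial function $\rho$ with integral $1$, supported in $\{|\zeta|<1/20\}$. For $q\in h\mathbb Z^2\cap\cR_4$ put
$$\theta_q(\zeta)=\theta\Big(\frac{\zeta-q}h\Big),\qquad\rho_q(\zeta)=h^{-2}\rho\Big(\frac{\zeta-q}h\Big).$$
Let $m_q$ be an integer nearest to $\frac1{2\pi}\int\theta_q\Delta v$, and set
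$$f_q=2\pi m_q\rho_q-\theta_q\Delta v,\qquad W_q=\frac1{2\pi}\log|\cdot|*f_q,\qquad V=v+\sum_qW_q .$$
The function $f_q$ is supported in $\{|\zeta-q|\le h\}$. It satisfies $|\int f_q|\le\pi$ and $|D^jf_q|\le Ch^{-j}LG(q)$ for $j\le2$. With $d_q=h+|\zeta-q|$ this gives, in $\cR_4$,
\begin{equation}\label{eq:W}
|D^jW_q(\zeta)|\le C\big(LG(q)h^3d_q^{-j-1}+d_q^{-j}\big),\qquad j=1,2,3,
\end{equation}
and the same bound with an additional factor $\log\frac1h$ for $j=0$. Indeed, for $|\zeta-q|\le2h$ we put all derivatives but one on $f_q$, and for $|\zeta-q|>2h$ we subtract from the kernel its value at $q$.

We sum \eqref{eq:W} over the $O(h^{-2})$ points $q$. For $j=0,1$ we use $G\le h^{-25/4}$ and $\sum d_q^{-2}+\sum d_q^{-1}\le Ch^{-2}\log\frac1h$, and get
$$|V-v|+|\nabla(V-v)|\le CLh^{-21/4}\log^2\tfrac1h .$$
For $j=2,3$ the terms $d_q^{-j}$ contribute at most $Ch^{-5}\le G(\zeta)$. Among the other terms, those with $d_q\le1/L$ have $G(q)\asymp G(\zeta)$ and contribute at most $CLG(\zeta)h^{2-j}$. Those with $d_q>1/L$ contribute at most $CL^5h^{-21/4}\le G(\zeta)$. Thus in $\cR_4$
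\begin{equation}\label{eq:V}
\begin{gathered}
|V-v|\le\tfrac14h^{-11/2},\qquad|\nabla V|\asymp G,\\
|D^2V|\le CLG,\qquad|D^3V|\le CLG/h .
\end{gathered}
\end{equation}

In $\cR_{7/2}$ we have $\Delta V=2\pi\sum m_q\rho_q$. So there $V-\sum m_q\log|\cdot|*\rho_q$ is the real part of a holomorphic function $g$. Put $F=e^g\prod_q(\zeta-q)^{m_q}$. Since $\rho$ is radial,
\begin{equation}\label{eq:F}
|F|=e^V,\qquad F'=(V_x-iV_y)F\qquad\text{outside the discs }|\zeta-q|<h/20 .
\end{equation}

\textbf{\textit{Step 2. Removing the zeros and poles.}} From now on $q\in h\mathbb Z^2\cap\cR_3$. The discs $D_q=\{|\zeta-q|<h/2\}$ are disjoint. In $D_q$ write $s=|\zeta-q|/h$, and define
\begin{gather*}
b_q=LG(q)h^2,\qquad\phi_q=V+b_q\big(\tfrac1{25}-s^2\big),\\
\mu_q=|\nabla V(q)|,\qquad a_q=\frac{|\nabla\phi_q|^2+\Delta\phi_q}{\mu_q^2}.
\end{gather*}
Then $h^{-3}\le b_q\le h^{-5}$ and $\Delta e^{\phi_q}=a_q\mu_q^2e^{\phi_q}$. By \eqref{eq:V}, in $D_q$ we have $|\nabla\phi_q-\nabla V(q)|\le CLGh$, $|D^2\phi_q|\le CLG$ and $|D^3\phi_q|\le CLG/h$. Since $\mu_q\asymp G\ge1/h$, it follows that
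\begin{equation}\label{eq:a}
|a_q-1|\le CLh,\qquad|\nabla a_q|\le CL .
\end{equation}

We use two kinds of cut-offs with values in $[0,1]$, given in each disc by fixed smooth functions of $s$. The function $\chi_q$ equals $1$ for $s\le\frac3{10}$ and vanishes for $s\ge\frac25$. The function $\chi$ vanishes for $s\le\frac1{20}$, and equals $1$ for $s\ge\frac1{10}$ and outside the discs. Put $w_q=\chi_qe^{\phi_q}$. For $\zeta\in\cR_2\cup\bigcup D_q$ and $t\in\R$ define
\begin{align*}
u&=\chi\operatorname{Re}F+\sum_qw_q\cos\mu_qt,\\
A_0&=\operatorname{diag}\Big(1,\,1,\,1+\sum_q\chi_q(a_q-1)\Big),\\
X&=\big(\partial_y(\chi\operatorname{Im}F),\,-\partial_x(\chi\operatorname{Im}F),\,0\big)\\
&\quad+\sum_q\big(\partial_xw_q\cos\mu_qt,\ \partial_yw_q\cos\mu_qt,\ -\mu_q^{-1}\Delta w_q\sin\mu_qt\big).
\end{align*}
These are smooth, and $\dv X=0$. Consider the error $E=X-A_0\nabla u$. By the Cauchy--Riemann equations, the wave $\chi\operatorname{Re}F$ contributes to $E$ only in the inner rings $\frac1{20}\le s\le\frac1{10}$. By the choice of $a_q$, the wave $w_q\cos\mu_qt$ contributes only in the outer ring $\frac3{10}\le s\le\frac25$.

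In the inner ring $\phi_q-V\ge0.03\,b_q$, and in the outer ring $V-\phi_q\ge0.05\,b_q$. So in both rings the error comes from the much smaller wave, and the larger wave is not cut off. Let $\Phi=\max(V,\phi_q)$. The gradient of the larger wave has length at least $cGe^\Phi$, because
$$|\nabla\operatorname{Re}F|=|\nabla V|e^V,\qquad|\nabla(e^{\phi_q}\cos\mu_qt)|\ge\min(|\nabla\phi_q|,\mu_q)\,e^{\phi_q}.$$
By \eqref{eq:V} and \eqref{eq:F}, each of the at most three differentiations involved costs only a power of $1/h$. Hence in both rings
$$|\nabla u|\ge e^\Phi,\qquad|D^2u|\le h^{-C}e^\Phi,\qquad|E|+|\nabla E|\le h^{-C}\exp\big(\Phi-0.03\,h^{-3}\big).$$
With $p=\nabla u$, define the symmetric matrix
$$A_1=\frac{E\otimes p+p\otimes E}{|p|^2}-\frac{(E\cdot p)\,p\otimes p}{|p|^4}$$
in the rings, and put $A_1=0$ elsewhere. It is smooth, $A_1\nabla u=E$, and $|A_1|+|\nabla A_1|\le h$. The matrix $A=A_0+A_1$, extended by $\Id$ outside the discs, satisfies (i) by \eqref{eq:a}. Moreover $A\nabla u=X$, so $\dv(A\nabla u)=0$ in $\cR_2\times\R$.

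\textbf{\textit{Step 3. Cutting off in $y$.}} Let $\eta(y)$ be a smooth function with values in $[0,1]$, equal to $1$ for $|y|\le\delta$ and to $0$ for $|y|\ge3\delta/2$, with $|\eta'|^2+|\eta''|\le C\delta^{-2}$. Put $U=\eta u$. By \eqref{eq:V} and the bound $b_q\le h^{-5}$,
$$|u|+|\nabla u|\le\exp(v+h^{-11/2})\quad\text{in }\cR_2\times\R,\qquad U(0)=e^{\phi_0(0)}\ge e^{V(0)}.$$
This gives (iii). For $|y|\ge\delta$ we have $\cosh Ly\ge2T$, and so $v\le-h^{-29/5}$. Therefore
$$\dv(A\nabla U)=2A\nabla\eta\cdot\nabla u+u\dv(A\nabla\eta)$$
is at most $1$ in absolute value, which is (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:3}]
Let $T_j=4^j$. We will choose $L_j$ and a decreasing sequence $h_j\to0$, admissible in Lemma \ref{l:block}, such that
\begin{equation}\label{eq:choice}
L_jh_j\le\omega(h_j),\qquad CL_jh_j\le\tfrac12,\qquad9\delta_1<1,\qquad9\delta_{j+1}<\delta_j .
\end{equation}
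Translate the corresponding $A_j$ and $U_j$ by $5\delta_j$ in the $y$ direction. The matrices $A_j-\Id$ then live in the disjoint slabs $\delta_j\le y\le9\delta_j$. Put $A=\Id+\sum_j(A_j-\Id)$. Since $\omega(t)$ is non-decreasing and $\omega(t)/t$ is non-increasing,
$$|A_j(z)-A_j(z')|\le CL_j\min(h_j,|z-z'|)\le C\omega(|z-z'|).$$
At most two indices $j$ contribute to $A(z)-A(z')$, so $A\in\mathcal A_\omega$.

Let $g_j\in H^1_0(B_1(0))$ solve $\dv(A\nabla g_j)=\dv(A\nabla U_j)$. The right-hand side is bounded by $1$, so $|g_j|\le C_*$ with an absolute constant $C_*$, by \cite[Theorem 8.16]{GT}. The functions $u_j=U_j-g_j$ solve $\dv(A\nabla u_j)=0$ in $B_1(0)$.

\emph{Case} A). There are arbitrarily small $h_j$ with $\omega(h_j)\ge T_jh_j\log\frac1{h_j}$. We take $L_j=T_j\log\frac1{h_j}$, and \eqref{eq:choice} holds if $h_j$ decreases fast enough. Define
$$M(y)=C_*+\exp(h_j^{-7})\qquad\text{for }9\delta_{j+1}\le|y|<9\delta_j,$$
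and $M(y)=C_*$ for all other $y$. By (ii) and (iii), $|u_j|\le M(y)$ and $u_j(0,5\delta_j,0)\to\infty$. Finally,
$$\int_{-1}^1\log^+\log^+M\le C+C\sum_j\delta_j\log\frac1{h_j}=C+C\sum_j\frac{\log4T_j}{T_j}<\infty .$$

\emph{Case} B). First choose $L_j\ge T_j$ so that the conditions on $\delta_j$ in \eqref{eq:choice} hold. Then choose $h_j\le T_j^{-2}$ so small that all the other conditions hold. Let $j$ be large. We drop the index and use the coordinates of Lemma \ref{l:block}. Let $B$ be the ball of radius $r=(\log T)/L$ centered at $(0,r,0)$. The origin lies on $\partial B$. On $2B$ we have $e^{\lambda x}\le1+(\log T)/T$, and on $\frac12B$ we have $\cosh Ly\ge\sqrt T/2$. So (iii) gives
\begin{gather*}
h^6\log\sup_B|u|\ge1-\frac CT,\qquad h^6\log\sup_{2B}|u|\le1+\frac{C\log T}T,\\
h^6\log\sup_{\frac12B}|u|\le1-\frac1{4\sqrt T}.
\end{gather*}
Hence $N(u,B)+1\le Ch^{-6}T^{-1}\log T$, while $N(u,\frac12B)\ge ch^{-6}T^{-1/2}$. The ratio of the second quantity to the first tends to infinity with $j$, which is incompatible with \eqref{eq:3b}.
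\end{proof}

\section{Appendix}

\subsection{The Carleman Estimate for Constant Coefficients}\label{a1}

We prove Lemma \ref{l:const}. After a linear change of variables, $L_0=\Delta$ and $\phi=e^{\nu f}$, where $c\le|\nabla f|\le C$ and $|D^2f|\le C$ on the image of $D$. These constants depend only on $n$ and $\Lambda$. For $g=e^{\tau\phi}w$ we have $e^{\tau\phi}\Delta w=S_1g+S_2g$, where
$$S_1=\Delta+\tau^2|\nabla\phi|^2,\qquad S_2=-2\tau\nabla\phi\cdot\nabla-\tau\Delta\phi .$$
Integration by parts gives
\begin{gather*}
2\int S_1g\,S_2g=\int4\tau D^2\phi(\nabla g,\nabla g)+4\tau^3D^2\phi(\nabla\phi,\nabla\phi)g^2-\tau(\Delta^2\phi)g^2,\\
\int\phi|\nabla g|^2=\int\big(\tau^2\phi|\nabla\phi|^2+\tfrac12\Delta\phi\big)g^2-\int\phi\,g\,S_1g .
\end{gather*}
Also $D^2\phi\ge-C\nu\phi\,\Id$ and $D^2\phi(\nabla\phi,\nabla\phi)\ge(c\nu^2-C\nu)\phi|\nabla\phi|^2$. For $\nu\ge1$ we use the second identity to control the negative gradient term in the first, and obtain
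\begin{multline*}
\|\Delta w\|^2\ge\int(S_1g)^2+\tau\int\phi|\nabla g|^2+(c\nu^2-C\nu)\tau^3\int\phi|\nabla\phi|^2g^2\\
-C_\nu\tau\int\big(g^2+|g\,S_1g|\big).
\end{multline*}
Fix $\nu$ with $c\nu^2>C\nu$. For large $\tau$ the last integral is absorbed, and the lemma follows.

\subsection{On the Mean Value Inequality}\label{a2}

We justify Remark \ref{rem:mv}. Assume \eqref{eq:wild}. The choice $S=aB$ with $c<a^n<1$ gives the three balls inequality with other ratios of the radii, and this implies \eqref{eq:3b} by the lemma in the appendix of \cite{LP}.

To get \eqref{eq:mv}, let $d$ be the distance to $\partial B_r(z)$, and let $z_1$ maximize $d^n|u|^2$ in $B_r(z)$. Put $B=B_{d(z_1)/4}(z_1)$. Then $|u|^2\le2^n|u(z_1)|^2$ on $2B$. By \eqref{eq:wild}, for a small constant $\sigma>0$ the set $\{|u|<\sigma|u(z_1)|\}\cap B$ has measure at most $c|B|$. Hence
$$\int_B|u|^2\ge(1-c)\sigma^2|B|\,|u(z_1)|^2\ge c'r^n|u(z)|^2 .$$

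For the second assertion consider the functions
$$u_m(x,y)=\exp\Big(\sum_{j=1}^m\cos2^jy-\frac m2\Big),\qquad m=2,4,8,\dots$$
Given an interval $J\subset(-1,1)$, choose $l$ with $2\pi2^{-l}\le|\frac12J|<4\pi2^{-l}$. At some point of $\frac12J$ all the cosines with $j\ge l$ equal $1$, while the sum of the others has bounded oscillation on $2J$. So $\sup_{2B}u_m\le C\sup_{\frac12B}u_m$, and \eqref{eq:3b} holds. By Chebyshev's inequality, $|\{y\in(-1,1):u_m>1\}|\le C/m$. Therefore $M=\sup_mu_m$ satisfies
$$\int_{-1}^1\log^+\log^+M\le C\sum_{m=2,4,8,\dots}\frac{\log m}m<\infty,$$
although $u_m(0)=e^{m/2}\to\infty$.

\end{document}
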